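\documentclass{llncs}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}

\title{A short proof of the bijection between\\ Hurwitz galaxies and Hurwitz mobiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Duchi, Poulalhon
and Schaeffer that encodes the coverings counted by double Hurwitz
numbers as Hurwitz mobiles. We read a mobile as an equation whose unknown
is a gluing of black faces to white faces. This equation is triangular,
so it has exactly one solution, and the solution inverts their mapping.
The argument applies in every genus and to all pairs of partitions.
\end{abstract}

\section{Introduction}

The problem of Hurwitz is to count the branched coverings of the sphere
with given ramification. The \emph{double Hurwitz number} $h_g(\mu,\nu)$
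is the weighted number of connected coverings of genus $g$ that have
profiles $\mu$ and $\nu$ over two points and are simply branched over the
appropriate number of other fixed points. These numbers and their
specializations have been studied through cut-and-join equations
\cite{GJ,CJM}, intersection theory \cite{ELSV} and integrable hierarchies
\cite{Okounkov}.

Duchi, Poulalhon and Schaeffer \cite{DPS} represent the coverings by maps
called \emph{Hurwitz galaxies}, and define a mapping $\Phi$ from galaxies
to simpler objects, \emph{Hurwitz mobiles}. Their main theorem says that
$\Phi$ is injective and preserves the genus, and that in genus $0$ it is
a bijection onto mobiles taken up to a cyclic shift. From it they derive
Hurwitz's formula, several polynomiality properties and a conjecture of
Kazarian and Zvonkine.

In this article we reprove this theorem, for the same mapping $\Phi$,
together with the description of the image in higher genus. A galaxy is
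specified by the bijection $f$ that glues the sides of its black faces to
the sides of its white faces. The proof consists of three observations
about $f$.
\begin{description}
\item[a.] The local rules defining $\Phi$ amount to one equation for $f$,
  Equation~(\ref{eq:main}). It determines $f$ at distance $t$ from the
  marked vertex from $f$ at distance $t+1$, using at most one
  transposition. It therefore has exactly one solution
  (Proposition~\ref{pro:solve}).
\item[b.] The solution gives a preimage under $\Phi$ when exactly one of
  these transpositions is trivial (Proposition~\ref{pro:bij}).
\item[c.] There is one trivial transposition for each face of the mobile
  (Lemma~\ref{lem:faces}). In genus $0$, Euler's formula can replace this
  step.
\end{description}

The proof in \cite{DPS} composes two bijections. The first splits
vertices and cuts the surface along a geodesic tree. The resulting maps
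with boundary, called cacti, must be characterized, and are closed again
by gluing them on a tree recovered from its Dyck code. The second
retracts cacti onto mobiles, and must be inverted and shown to commute
with the shift. Fitzgerald, Hahn and Kelly \cite{FHK} restate this
construction with Dyck paths for planar simple Hurwitz numbers. The
earlier bijection of \cite{DPS-soda} is a different one, for planar simple
Hurwitz numbers. The proof below does not cut the surface, and needs
neither the tree, nor the cacti, nor the retraction. It uses no result of
these papers.

Several ingredients are not new. Labeling by distances goes back to Cori
and Vauquelin \cite{CV} and Schaeffer \cite{Schaeffer}, and the way we
recognize labels as distances is standard. The mapping $\Phi$ derives
from the bijection of Bouttier, Di Francesco and Guitter \cite{BDG}; see
\cite{CMS,Chapuy} for higher genus and \cite{BC} for a related
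construction written with permutations. Chapuy and Do{\l}\k{e}ga
\cite{CD} and Bettinelli \cite{Bettinelli} also work one label at a time,
in order to treat non-orientable surfaces. Observation \textbf{c.} is the
analog of Miermont's correspondence between sources and faces
\cite{Miermont}. Coherent and proper labelings, and their use in
Lemma~\ref{lem:shift}, are adapted from \cite{DPS}. Our contribution is
Equation~(\ref{eq:main}) and its solution from the top level down.

\section{Statement of the bijection}

All the notions of this section come from \cite{DPS}. We fix $g\geq0$ and
two partitions $\mu=(\mu_1,\ldots,\mu_m)$ and $\nu=(\nu_1,\ldots,\nu_n)$
of $d$, and we put
\[
r=m+n-2+2g,\qquad N=r+1 .
\]

\subsection{Galaxies and their distances}

A \emph{Hurwitz galaxy} of genus $g$ and type $(\mu,\nu)$ is a map on the
closed connected oriented surface of genus $g$, taken up to orientation
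preserving homeomorphism, with the following structure.
\begin{itemize}
\item There are $m$ white faces, of degrees $N\mu_i$, and $n$ black
  faces, of degrees $N\nu_j$. Each edge is oriented, with a black face on
  its left and a white face on its right.
\item Each vertex has a \emph{color} in $\Z/N\Z=\{0,\ldots,r\}$, and the
  color increases by one along each edge. One vertex $v_0$ of color $0$
  is marked.
\item Exactly one vertex of each color $1,\ldots,r$ has in-degree $2$.
  All other vertices have in-degree $1$.
\end{itemize}
The number $h^\bullet_g(\mu,\nu)$ of these galaxies is
$d\cdot h_g(\mu,\nu)$ \cite{Johnson,LZ}. This fact only serves as
motivation.

Every edge lies on an oriented cycle, the boundary of a face, so every
vertex $v$ is the end of an oriented path from $v_0$. Its \emph{distance}
$\delta(v)$ is the least length of such a path, and is congruent to its
color modulo $N$. The \emph{weight} of an edge $u\to v$ is the
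non-negative integer $(\delta(u)+1-\delta(v))/N$. Edges of weight $0$ are
\emph{geodesic}. Every vertex other than $v_0$ has an incoming geodesic
edge, and $v_0$ has none.

\subsection{Hurwitz mobiles}

Take $m$ white and $n$ black disjoint oriented cycles, called
\emph{polygons}, with $\mu_i$ and $\nu_j$ \emph{nodes} respectively. A
\emph{diagram} is obtained by adding $N$ edges between nodes, labeled
$0,\ldots,r$ and carrying non-negative integer weights, so that
\begin{itemize}
\item a \emph{zero edge}, that is, an edge of weight $0$, joins two white
  nodes;
\item a \emph{positive edge} joins a white node and a black node;
\item the edges that meet a polygon with $i$ nodes have total weight $i$.
\end{itemize}
A connected diagram is an \emph{edge-labeled Hurwitz mobile} of type
$(\mu,\nu)$, or \emph{mobile} for short. When $g=0$ a mobile is a tree of
polygons, and is called \emph{free}.

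The \emph{shift} $\sigma$ moves each end of the edge labeled $r$ to the
next node of its polygon, then adds $1$ modulo $N$ to all labels. Its
orbits on isomorphism classes of mobiles are the \emph{shift classes}.

The \emph{canonical embedding} of a diagram is the following ribbon
graph. Order the ends of edges on each polygon cyclically, first by node
and then by increasing label. Contract the polygon to a vertex, around
which this order is clockwise if the polygon is white and
counterclockwise if it is black. The \emph{faces} and the \emph{genus} of
the diagram are those of this ribbon graph. It has $m+n$ vertices and
$m+n-1+2g$ edges, so by Euler's formula \emph{a diagram is a mobile of
genus $g$ if and only if it has exactly one face.} An edge with both ends
at the same node would bound a face on its own, so it cannot occur in
such a mobile. We exclude such edges from now on.

\subsection{The mapping $\Phi$}

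Let $G$ be a Hurwitz galaxy. Along the oriented boundary of a face of
degree $Ni$, the corners form $i$ successive \emph{runs} with colors
$0,1,\ldots,r$. Take these runs, in their cyclic order, as the nodes of a
polygon, white or black like the face. The graph $\Phi(G)$ consists of
these polygons and of the following edges.
\begin{itemize}
\item[(i)] For each non-geodesic edge $e=u\to v$, join the runs of the
  two corners that lie on either side of $e$ at its head $v$. The new
  edge has the weight of $e$, and its label is the color of $v$.
\item[(ii)] For each vertex $v$ with two incoming geodesic edges, join
  the runs of the two white corners of $v$. The new edge has weight $0$,
  and its label is the color of $v$.
\end{itemize}

\begin{theorem}[Duchi, Poulalhon and Schaeffer]\label{thm:main}
If $G$ is a Hurwitz galaxy of genus $g$, then $\Phi(G)$ is an
edge-labeled Hurwitz mobile of genus $g$ and of the same type. The
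mapping $\Phi$ is injective. For $g=0$ it induces a bijection from
Hurwitz galaxies of type $(\mu,\nu)$ to shift classes of free mobiles of
type $(\mu,\nu)$.
\end{theorem}

The image of $\Phi$ in any genus, and the resulting count, are given in
Theorem~\ref{thm:all} at the end of the proof.

\section{The proof that $\Phi$ can be inverted}

We first write mobiles and galaxies on a common set. We then solve the
equation that relates them, count its trivial factors, and finally take
the shift into account.

\subsection{Slots, levels and gluings}

Consider the sets of white and black \emph{slots}
\[
W=\bigsqcup_{i=1}^m\Z/N\mu_i\Z,\qquad B=\bigsqcup_{j=1}^n\Z/N\nu_j\Z .
\]
A slot $x$ has neighbors $x\pm1$ in its cyclic group, and its
\emph{color} is $x\bmod N$.

\paragraph{Diagrams.}
Place an end of edge with label $c$ at the $k$th node of a polygon in the
slot $Nk+c$ of that polygon. A diagram then has one edge for each color,
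joining two distinct slots of that color, and the shift is the
translation $x\mapsto x+1$. We write each edge as $ab$ with $a\in W$, so
that $b\in B$ for a positive edge and $b\in W$ for a zero edge. Let
$w(x)$ be the weight of the edge that ends in the slot $x$, with $w(x)=0$
if there is none.

A \emph{level function} of a diagram is a mapping
$\ell:W\sqcup B\to\Z$ such that
\begin{equation}\label{eq:level}
\ell(x)=\ell(x-1)+1-Nw(x)\ \text{ for each slot }x,
\qquad
\ell(a)=\ell(b)\ \text{ for each edge }ab .
\end{equation}
It is \emph{proper} if $\min\ell=0$ and $\ell(x)\equiv x\pmod N$ for all
$x$. A \emph{leveled diagram} $(M,\ell)$ is a diagram with a proper level
function. Its edges have distinct colors, so it has \emph{at most one
edge at each level}.

\paragraph{Galaxies.}
View each cyclic group as the set of corners of a disc, whose sides
$x-1\to x$ run clockwise if it is white and counterclockwise if it is
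black. A \emph{gluing} is a color preserving bijection $f:B\to W$.
Identifying the side that arrives at $y$ with the side that arrives at
$f(y)$, for all $y\in B$ and with matching directions, produces a map on
a closed oriented surface, possibly disconnected. Every galaxy is
obtained in this way.

A black corner $y$ is adjacent to the white corner $f(y)$ across its
incoming side, and to the white corner
\[
f^+(y)=f(y+1)-1
\]
across its outgoing side. Hence \emph{the cycles of $f\circ(f^+)^{-1}$
list the white corners of the vertices of the map}, and their lengths are
the in-degrees. In this notation, rules (i) and (ii) join the two corners
that they mention, viewed as slots.

For a diagram as for a galaxy, the numbering by slots is unique up to the
permutations of $W\sqcup B$ that preserve $W$, the colors and the
relation $x\mapsto x+1$. All our constructions commute with these
renumberings, so we may work with numbered objects.

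\subsection{Solving for the gluing}

Let $(M,\ell)$ be a leveled diagram. A gluing $f$ is a \emph{solution} of
$(M,\ell)$ if $f$ and $f^+$ preserve levels and
\begin{equation}\label{eq:main}
f=\tau\circ f^+,\qquad\text{where}\quad
\tau=\prod_{\text{edges }ab}(a\;a'),\qquad
a'=\begin{cases}
b&\text{if $ab$ is a zero edge,}\\
f^+(b)&\text{if $ab$ is positive.}
\end{cases}
\end{equation}
The factor $(a\;a')$ is a transposition of $W$, unless $a'=a$. In that
case it is the identity and we call the edge $ab$ a \emph{source}. The
factors act on distinct colors, so $\tau$ is an involution.
Equation~(\ref{eq:main}) thus says that each edge $ab$ gives a vertex
whose set of white corners is $\{a,a'\}$, and that all other vertices
have in-degree $1$. Evaluated at $b$, it gives
\begin{equation}\label{eq:forced}
f(b)=a\qquad\text{for each positive edge }ab .
\end{equation}

\begin{proposition}\label{pro:solve}
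Every leveled diagram has exactly one solution.
\end{proposition}
\begin{proof}
Let $B_t$ and $W_t$ be the sets of black and white slots of level $t$.
Start from the forced values (\ref{eq:forced}). We show by decreasing
induction on $t$ that (\ref{eq:main}) defines $f$ on $B_t$, as a
bijection onto $W_t$ that agrees with these values. There is nothing to
do for $t>\max\ell$.

Assume this is done at level $t+1$. By (\ref{eq:level}), the slot $z-1$
has level $t$ if and only if $z$ belongs to
\[
Z=\{z\mid \ell(z)+Nw(z)=t+1\}.
\]
The slots of $Z$ with $w>0$ are the two ends of some positive edges, and
are matched by (\ref{eq:forced}). The slots of $Z$ with $w=0$ are those of
$B_{t+1}\cup W_{t+1}$ that are not ends of positive edges, and are matched
by the induction hypothesis. So $f$ is already known on $Z\cap B$ and
maps it bijectively onto $Z\cap W$. In other words, $f^+:B_t\to W_t$ is a
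known bijection.

Each factor of $\tau$ acts within the level of its edge. On $B_t$,
Equation~(\ref{eq:main}) therefore reads $f=f^+$ if no edge has level
$t$, and $f=(a\;a')\circ f^+$ if the edge $ab$ has level $t$. In both
cases the right-hand side is a known bijection from $B_t$ to $W_t$, and
it sends $b$ to $a$ if $ab$ is positive. This completes the induction.
The bijection $f$ preserves levels, hence colors, so it is a gluing.
\qed
\end{proof}

For instance, let $g=0$ and $\mu=\nu=(1,1)$, so that $N=3$. Denote the
white slots by $p_c,q_c$ and the black slots by $P_c,Q_c$, for $c=0,1,2$.
Take the edges $p_0P_0$ and $q_1Q_1$ of weight $1$ and the zero edge
$p_2q_2$. The level of each slot is its index, except that $q_0$ and
$Q_0$ have level $3$. The recursion runs as follows, and $p_0P_0$ is the
only source.
\[
\begin{array}{c@{\qquad}l@{\qquad}c@{\qquad}l}
t& f^+\text{ on }B_t&\text{factor}& f\text{ on }B_t\\ \hline
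3& Q_0\mapsto q_0&\text{none}& Q_0\mapsto q_0\\
2& P_2\mapsto p_2,\ Q_2\mapsto q_2&(p_2\;q_2)& P_2\mapsto q_2,\ Q_2\mapsto p_2\\
1& P_1\mapsto q_1,\ Q_1\mapsto p_1&(q_1\;p_1)& P_1\mapsto p_1,\ Q_1\mapsto q_1\\
0& P_0\mapsto p_0&(p_0\;p_0)& P_0\mapsto p_0
\end{array}
\]

By Proposition~\ref{pro:solve}, the sources depend only on $(M,\ell)$.
For a galaxy $G$, let $\ell_G(x)$ be the distance of the vertex that has
$x$ as a corner.

\begin{proposition}\label{pro:bij}
The mapping $G\mapsto(\Phi(G),\ell_G)$ is a bijection from Hurwitz
galaxies to leveled diagrams with exactly one source.
\end{proposition}
\begin{proof}
Let $G$ be a galaxy, with gluing $f$. Since $v_0$ is the only vertex
without an incoming geodesic edge, rules (i) and (ii) create one edge at
$v_0$, one edge at each vertex of in-degree $2$, and no other. This makes
one edge of each color. Moreover $w(x)$ is the weight of the edge of $G$
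that arrives at the corner $x$. Hence $\ell_G$ satisfies
(\ref{eq:level}), and it is clearly proper. Summing (\ref{eq:level})
around a polygon with $i$ nodes shows that its total weight is $i$. So
$(\Phi(G),\ell_G)$ is a leveled diagram.

Let $ab$ be the edge created at a vertex $v$. The set of white corners of
$v$ is $\{a,a'\}$. For a zero edge this is rule (ii). For a positive
edge, $a=f(b)$ and $a'=f^+(b)$ are the two neighbors of the black corner
$b$, which are distinct if $v$ has in-degree $2$ and equal if $v=v_0$.
Thus (\ref{eq:main}) holds. As $y$, $f(y)$ and $f^+(y)$ are corners of
one vertex, they have the same level. So $f$ is the solution of
$(\Phi(G),\ell_G)$, and the only source is the edge created at $v_0$. In
particular the leveled diagram determines $f$ and $v_0$, which proves
injectivity.

Conversely, let $(M,\ell)$ have exactly one source. Let $G$ be the map
glued by its solution $f$, and mark the vertex $v_0$ given by the source.
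Since $f$ and $f^+$ preserve levels, $\ell$ is a function on the vertices
of $G$. Along the edge that arrives at a white corner $x$, it changes by
$1-Nw(x)\leq1$.

Every vertex other than $v_0$ has a white corner with $w=0$. Indeed, a
white corner with $w>0$ is the end $a$ of a positive edge. Unless this
edge is the source, $a'$ is another white corner of the same vertex, and
$w(a')=0$ because no other edge of $M$ has this color. From any vertex we
can therefore follow edges backwards, lowering $\ell$ by one at each
step, until we reach $v_0$. It follows that $G$ is connected, that
$\ell(v_0)=\min\ell=0$, and that $\ell$ is the distance from $v_0$.

In particular the source has color $0$. So $\tau$ consists of one
transposition in each color $1,\ldots,r$, and $G$ has the required
in-degrees. Its Euler characteristic is $(Nd-r)-Nd+(m+n)=2-2g$, so it is
a Hurwitz galaxy of genus $g$, with $\ell_G=\ell$. The edge of $G$ that
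arrives at a white corner $x$ has weight $w(x)$. By (\ref{eq:forced}),
rule (i) gives back the positive edges of $M$. Rule (ii) applies exactly
at the vertices $\{a,a'\}$ with $w(a)=0$, and gives back the zero edges.
Hence $\Phi(G)=M$.
\qed
\end{proof}

\subsection{Counting sources}

\begin{lemma}\label{lem:faces}
A leveled diagram has as many sources as faces.
\end{lemma}
\begin{proof}
Draw all slots, used or not, around the vertices of the canonical
embedding, and let $x$ also denote the sector between the slots $x$ and
$x+1$. Let $\bar x$ be the other end of the zero edge at $x$ if there is
one, and $\bar x=x$ otherwise. The tour of a face turns clockwise around
vertices, hence forwards on white polygons and backwards on black ones.
Its steps from sector to sector, with their effect on the level, are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
x-1\to\bar x&\text{for }x\in W,\ w(x)=0&\text{(up by one),}\\
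y\to y-1&\text{for }y\in B,\ w(y)=0&\text{(down by one),}\\
a-1\to b-1,\quad b\to a&\text{for a positive edge }ab&\text{(no change).}
\end{array}
\]
For sectors $x$ and $y$ of the same level, write $x\leadsto y$ if the
tour goes from $x$ to $y$ with all intermediate sectors, if any, strictly
above that level. We claim that the solution $f$ satisfies
\begin{equation}\label{eq:tour}
f^+(y)\leadsto y\qquad\text{for all }y\in B .
\end{equation}

We use decreasing induction on $\ell(y)$. Put $z=y+1$ and $x=f(z)$, so
that $f^+(y)=x-1$. By (\ref{eq:forced}), either $xz$ is a positive edge,
and then $x-1\to y$ is a single step, or $w(x)=w(z)=0$. In the second
case $x-1\to\bar x$ goes up and $z\to y$ goes down, so it remains to go
from $\bar x$ to $z$ without dropping below $\ell(z)$. By
(\ref{eq:main}), $f^+(z)=\tau(x)$. If $\tau(x)=\bar x$, then
$\bar x\leadsto z$ by induction. Otherwise $\bar x=x=a'$ and $\tau(x)=a$
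for a positive edge $ab$ of level $\ell(z)$, and induction gives
\[
\bar x=f^+(b)\leadsto b\to a=f^+(z)\leadsto z .
\]
This proves (\ref{eq:tour}).

If $ab$ is a source, then $a=f^+(b)\leadsto b\to a$ is the complete tour
of a face, whose lowest level is that of $ab$. Distinct sources have
distinct levels, so they give distinct faces. Conversely, consider a face
with lowest level $t$. By (\ref{eq:tour}) it has a black sector of level
$t$. The tour cannot step down from such a sector, which must therefore
be the end $b$ of the unique edge $ab$ of level $t$. The face then
contains $a$, and by (\ref{eq:tour}) it contains $(f^+)^{-1}(a)$. The
latter is again a black sector of level $t$, so it equals $b$. Thus $ab$
is a source, and it gives this face.
\qed
\end{proof}

\subsection{Shift classes and the end of the proof}

Call a mobile \emph{coherent} if it has a level function. This is the
coherence condition of \cite{DPS}, read directly on the mobile. Indeed,
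their cactus is obtained from our discs by gluing the sides that arrive
at $a$ and $b$ for each positive edge $ab$, and by identifying the
corners $a$ and $b$ for each zero edge. Then (\ref{eq:level}) says that
$\ell$ labels the vertices of the cactus, increases by one along its
boundary edges, and induces the given weights on its inner edges. (The
last requirement is left implicit in \cite{DPS}.)

\begin{lemma}\label{lem:shift}
A coherent mobile has a unique level function with minimum $0$. Its shift
class consists of $N$ coherent mobiles of the same genus, and this
function is proper for exactly one of them. Every free mobile is
coherent.
\end{lemma}
\begin{proof}
A polygon with $Ni$ slots has total weight $i$. So on each polygon the
first condition of (\ref{eq:level}) has a solution, unique up to an
additive constant. The second condition fixes the difference of the
constants across each edge. In a connected diagram this leaves at most
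one choice with minimum $0$, and in a tree of polygons exactly one.

By (\ref{eq:level}) and connectivity, the residue of $\ell(x)-x$ modulo
$N$ does not depend on $x$, and it is invariant under renumbering. The
shift preserves the ribbon graph and replaces $\ell$ by
$x\mapsto\ell(x-1)$, so it lowers this residue by one. Finally $\sigma^N$
is the renumbering $x\mapsto x+N$. Hence the class has $N$ elements, and
the residue is $0$ for exactly one of them.
\qed
\end{proof}

\begin{theorem}\label{thm:all}
For every $g\geq0$, the mapping $\Phi$ is injective, and its image
consists of one mobile from each shift class of coherent mobiles of genus
$g$. In particular the number of coherent mobiles of genus $g$ and type
$(\mu,\nu)$ is $(m+n-1+2g)\,h_g^\bullet(\mu,\nu)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pro:bij} and Lemma~\ref{lem:faces}, the mapping
$G\mapsto(\Phi(G),\ell_G)$ is a bijection onto leveled diagrams with one
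face, that is, onto mobiles of genus $g$ equipped with a proper level
function. By Lemma~\ref{lem:shift}, such a function is determined by the
mobile, and exists for exactly one of the $N$ mobiles in each coherent
class.
\qed
\end{proof}

For $g=0$ every mobile is free, hence coherent and of genus $0$. So
Theorem~\ref{thm:all} implies Theorem~\ref{thm:main}.

\section{Concluding remarks}

\mbox{}\indent 1) In genus $0$, Lemma~\ref{lem:faces} and the canonical
embedding can be avoided. By Proposition~\ref{pro:bij} and
Lemma~\ref{lem:shift}, it suffices to see that $\Phi(G)$ is connected and
that a connected leveled diagram has one source. The recursion of
Proposition~\ref{pro:solve} only matches slots that lie in the same
component of the diagram, so $\Phi(G)$ is connected because $G$ is.
Conversely, the solution of a connected leveled diagram glues a connected
surface, since the two ends of each edge are corners of one vertex. If
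there are $s$ sources, its Euler characteristic is $m+n-(N-s)=1+s$. This
number is even and at most $2$, so $s=1$.

2) Property~(\ref{eq:tour}) shows that the solution pairs the sides of
the discs like parentheses along the contour of the mobile, which is the
closure rule of \cite{DPS}. When the gluing is defined by that rule, its
vertices have to be analyzed afterwards. Here they are prescribed by
Equation~(\ref{eq:main}), and the contour is only used to count faces.

3) The enumerative results of \cite{DPS} are obtained by counting free
mobiles. They depend on the bijection only through the case $g=0$ of the
count in Theorem~\ref{thm:all}, so their derivation is unchanged.

\end{document}
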